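# A short proof of the van Hove limit for a quantum Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck and Spehner derived a translation-invariant Lindblad equation for a particle that hops slowly on $\mathbb Z^d$ and is weakly coupled to free boson baths. We give a short, self-contained proof of their theorem, including the thermodynamic limit, without diagrams. It needs only that the bath correlation function is integrable in time at each lattice site. This weakens their hypothesis and covers one-dimensional models that it excludes.

## 1. Introduction

**Known results.** The weak coupling limit for confined systems is due to Davies [3]; see [5] for bosonic baths. De Roeck and Spehner [4, Theorem 1] proved it for a particle on $\mathbb Z^d$ with coupling $\lambda$ and hopping strength $\lambda^\alpha$, $\alpha\ge2$. They assume that the bath correlation functions satisfy

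$$\lim_{n\to\infty}\frac1n\int_0^\infty \sup_{x,b}|f_b(x,t)|\,e^{-|x|/n}\,dt=0. \tag{DS}$$

Theirs is the only proof I know of. It expands the dynamics in diagrams labelled by pairings, positions and left/right indices. A Combes–Thomas estimate and (DS) give a bound on the series, uniform in $\lambda$, in a topology of kernels. The crossing diagrams are then shown to vanish, and the ladder diagrams are averaged by induction and resummed.

For finitely many coupling operators, bounds on the Born–Markov error were obtained in [7, 8] and extended in [1]. The bounds in [1] involve first time moments of the correlation functions and a sum over all pairs of coupling operators. That sum diverges in the present model.

**What is new.** We prove the whole theorem of [4] from two observations.

1. Only the hopping term moves the particle, and it is bounded. Up to times of order $\lambda^{-2}$, the *interacting* dynamics can therefore be confined to a box that does not depend on $\lambda$. This uses no decay of correlations.
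2. In the box, a bath annihilation operator acts on the evolved state vector like $-i\lambda$ times a matrix, up to a small error. Substituting this once into the Schrödinger equation gives the master equation.

No diagrams are classified, and no series in the coupling is estimated uniformly in $\lambda$. Hypothesis (DS) is replaced by the weaker condition (I) below. We use no lemma of [4] and no existing weak coupling theorem. Apart from elementary analysis, we quote only the Kato–Rellich theorem, the Dyson series for a bounded perturbation, and Herglotz's theorem.

**Credit for the tools.** Lemma 2 is a time-dependent form of the pull-through formula of field theory (see, e.g., [6]), for the annihilation operators of the Araki–Woods representation [2]. Its density-matrix analogue is the starting point of Nathan and Rudner [8], who apply Wick's rule a second time to bound the Born error. Working with vectors makes that second step unnecessary. That on-site baths cause no transport is also noted in [9]. The final time average is the usual secular average [3].

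## 2. The model and the theorem

The particle space is $\mathcal H=\ell^2(\mathbb Z^d)\otimes\mathbb C^N$, $d\ge1$. Let $S$ and $W_b$ be Hermitian $N\times N$ matrices, where $b$ runs over a finite set $I$ of baths. The hopping operator $K$ (called $H_{\rm hop}$ in [4]) is self-adjoint and translation invariant on $\mathcal H$, with $\langle x|K|y\rangle=0$ for $|x-y|_\infty>R$, where $R\ge 1$.

Let $\Lambda=(-L,L]^d\cap\mathbb Z^d$, and let $K^\Lambda$ be $K$ with periodic boundary conditions on $\Lambda$. Both have norm at most $\kappa=\sum_x\|\langle x|K|0\rangle\|$. Operators on $\ell^2(\Lambda)\otimes\mathbb C^N$ are regarded as operators on $\mathcal H$.

Each bath has one boson mode of frequency $\nu_b(q)>0$ for each nonzero momentum $q$ dual to $\Lambda$, and a form factor $g_b$. For $j=(b,x)$ put

$$V_j=|x\rangle\langle x|\otimes W_b,\qquad \Phi_j=|\Lambda|^{-1/2}\sum_q\big(g_b(q)e^{iq\cdot x}a^*_{b,q}+\text{h.c.}\big),\qquad H_B=\sum_{b,q}\nu_b(q)\,a^*_{b,q}a_{b,q}.$$

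The Hamiltonian

$$H^\Lambda=S+H_B+\lambda^\alpha K^\Lambda+\lambda\sum_{j\in I\times\Lambda}V_j\Phi_j$$

is self-adjoint on $\operatorname{Dom}H_B$ by Kato–Rellich. Write $H_0=S+H_B$ and $A(t)=e^{itH_0}Ae^{-itH_0}$. Given the bath state $\rho_B^\Lambda$, the reduced dynamics in the interaction picture is

$$Z_t^\Lambda\rho=e^{itS}\operatorname{tr}_B\big(e^{-itH^\Lambda}(\rho\otimes\rho_B^\Lambda)e^{itH^\Lambda}\big)e^{-itS}.$$

Of the bath assumptions (B1)–(B4) of [4], we use only the following.

**(G)** All moments of the creation and annihilation operators in $\rho_B^\Lambda$ exist. Odd moments vanish, and even moments are given by Wick's rule. For $j=(b,x)$ and $k=(b',y)$,

$$\operatorname{tr}\big(\rho_B^\Lambda\Phi_j(t)\Phi_k(s)\big)=\delta_{bb'}f_b^\Lambda(x-y,t-s)=:f^\Lambda_{jk}(t-s).$$

**(T)** As $L\to\infty$, $f_b^\Lambda$ converges pointwise to a function $f_b$. We define $f_{jk}$ accordingly.

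In [4], $f_b^\Lambda$ is a Riemann sum for

$$f_b(x,t)=\int_{\mathbb T^d}\frac{dq}{(2\pi)^d}\,|g_b|^2\Big(\zeta_b\,e^{i(q\cdot x+t\nu_b)}+(1+\zeta_b)\,e^{-i(q\cdot x+t\nu_b)}\Big), \tag{1}$$

where $\zeta_b(q)$ is the occupation number. As in [4, §2.5], (B4) is understood to include the convergence of these sums.

By (T), $F=\sup_{b,\Lambda}f_b^\Lambda(0,0)$ is finite. By Cauchy–Schwarz, $|f_b^\Lambda|\le F$. Also $\overline{f_b(x,t)}=f_b(-x,-t)$.

Our only decay assumption is

$$\int_0^\infty|f_b(x,t)|\,dt<\infty\qquad\text{for each }b\in I,\ x\in\mathbb Z^d. \tag{I}$$

Condition (DS) implies (I), since the integral in (DS) is then finite for some $n$.

**The generator.** Decompose $W_b(t)=\sum_\omega e^{i\omega t}W_{b,\omega}$ over the differences $\omega$ of eigenvalues of $S$, and put $V_{b,x,\omega}=|x\rangle\langle x|\otimes W_{b,\omega}$. Let $K^\natural$ be the time average of $K(t)$. Let $\theta=1$ if $\alpha=2$, and $\theta=0$ if $\alpha>2$. Define

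$$\Gamma_b(x,\omega)=\int_0^\infty f_b(x,t)e^{-i\omega t}dt,\qquad c_b(x,\omega)=\int_{\mathbb R}f_b(x,t)e^{-i\omega t}dt=\Gamma_b(x,\omega)+\overline{\Gamma_b(-x,\omega)}, \tag{2}$$

and $\Upsilon=\sum_{b,\omega}\operatorname{Im}\Gamma_b(0,\omega)\,W_{b,\omega}^*W_{b,\omega}$. The generator of [4] is

$$\mathcal L\rho=-i[\theta K^\natural+\Upsilon,\rho]+\sum_{b,\omega}\Big(\sum_{x,y}c_b(y-x,\omega)V_{b,x,\omega}\,\rho\,V_{b,y,\omega}^*-\tfrac12c_b(0,\omega)\{W_{b,\omega}^*W_{b,\omega},\rho\}\Big). \tag{3}$$

The sum over $x,y$ is read entry by entry.

**Theorem.** *Assume (G) and (T), and let $\alpha\ge2$.*

*(a) For all $\lambda>0$ and $t\ge0$ there is a completely positive, trace-preserving map $Z_t$ on the trace class of $\mathcal H$ such that $Z_t^\Lambda\rho^\Lambda\to Z_t\rho$ whenever $\rho^\Lambda\to\rho$, both in trace norm.*

*(b) Assume also (I). Then $\mathcal L$ is bounded on the trace class, and $(e^{\tau\mathcal L})_{\tau\ge0}$ is a norm-continuous semigroup of completely positive, trace-preserving maps. For every density matrix $\rho$ and every $T>0$,*

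$$\lim_{\lambda\to0}\ \sup_{0\le\tau\le T}\big\|Z_{\tau/\lambda^2}\,\rho-e^{\tau\mathcal L}\rho\big\|_1=0.$$

Part (a) is Proposition 1 of [4], and part (b) contains Theorem 1 of [4].

## 3. Confinement to a box

Let $Q_n=\{x:|x|_\infty\le nR\}$, and let $P_n$ be the projection onto $\ell^2(Q_n)\otimes\mathbb C^N$. We say that $\rho$ is *supported in* $Q_n$ if $\rho=P_n\rho P_n$. For $L>nR$, define $H^{\Lambda,n}$ and $Z_t^{\Lambda,n}$ by replacing $K^\Lambda$ with $K_n=P_nKP_n$. Put $E_k(z)=\sum_{p>k}z^p/p!$.

**Lemma 1.** *If $\rho$ is a density matrix supported in $Q_m$ and $m\le n$, then*

$$\|Z_t^\Lambda\rho-Z_t^{\Lambda,n}\rho\|_1\le4E_{n-m}(\kappa\lambda^\alpha t).$$

*Proof.* The operator $G=H^\Lambda-\lambda^\alpha K^\Lambda$ commutes with every $P_k$. Expand $e^{-itH^\Lambda}P_m$ and $e^{-itH^{\Lambda,n}}P_m$ in Dyson series around $G$. The terms of order $p$ have norm at most $(\kappa\lambda^\alpha t)^p/p!$.

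For $k<n$, the operators $K^\Lambda$ and $K_n$ agree on $\operatorname{Ran}P_k$ and map it into $\operatorname{Ran}P_{k+1}$. So the terms of order $p\le n-m$ coincide, and the two series differ by at most $2E_{n-m}(\kappa\lambda^\alpha t)$. The evolved states differ in trace norm by at most twice this. ∎

## 4. The pull-through formula

In Sections 4 and 5, $n$ is fixed and $\rho$ is a density matrix supported in $Q_n$. Under $H^{\Lambda,n}$ the particle stays in the finite-dimensional space $P_n\mathcal H$, whose operators we call *matrices*. The indices $j,k$ now run over the finite set $J=I\times Q_n$.

By linearity we may take $\rho=|\varphi\rangle\langle\varphi|$. Let the bath operators act by left multiplication on Hilbert–Schmidt operators. The bath state is then the unit vector $\Omega=(\rho_B^\Lambda)^{1/2}$. Inner products are antilinear in the first argument. Put

$$U(t,s)=e^{itH_0}e^{-i(t-s)H^{\Lambda,n}}e^{-isH_0},\qquad \Psi_t=U(t,0)(\varphi\otimes\Omega),$$

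$$H(t)=\lambda^\alpha K_n(t)+\lambda\sum_jV_j(t)\Phi_j(t).$$

The unitaries $U(t,s)$ preserve $\operatorname{Dom}H_B$, which contains $\Psi_0$. On this domain,

$$\partial_tU(t,s)=-iH(t)U(t,s),\qquad \partial_sU(t,s)=iU(t,s)H(s).$$

The state $\sigma_t=Z_t^{\Lambda,n}\rho$ satisfies $\operatorname{tr}(A\sigma_t)=\langle\Psi_t,A\Psi_t\rangle$ for every matrix $A$.

**Lemma 2.** *For fixed $\lambda$ and $t$, the matrix $\sigma_t$ converges as $L\to\infty$. Moreover, the vectors*

$$\eta_j(t)=-i\lambda\sum_k\int_0^tf^\Lambda_{jk}(t-s)\,U(t,s)V_k(s)\Psi_s\,ds \tag{4}$$

*satisfy, for every matrix $A$,*

$$\langle\Psi_t,A\Phi_j(t)\Psi_t\rangle=\langle\eta_j(t),A\Psi_t\rangle+\langle\Psi_t,A\eta_j(t)\rangle, \tag{5}$$

$$\|\Phi_j(t)\Psi_t\|\le2\|\eta_j(t)\|+\sqrt F. \tag{6}$$

*Proof.* Fix $j$ and $t$, and write $\Phi=\Phi_j(t)$. We split $\Phi$ into an annihilation operator $D$ and its adjoint, and identify $\eta_j(t)$ with $D\Psi_t$.

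*The operator $D$.* Let $\mathcal D$ be the span of the monomials $v\otimes\Phi_{k_1}(s_1)\cdots\Phi_{k_p}(s_p)\Omega$, with $v\in P_n\mathcal H$ and $p\ge0$. By (G), $\mathcal D\subset\operatorname{Dom}H_B$. On a monomial, let $D$ replace one factor $\Phi_k(s)$ by the number $f^\Lambda_{jk}(t-s)$, and sum over the choice of factor.

In Wick's rule, $\Phi$ is paired with a factor either to its left or to its right. So for linear combinations $\xi,\xi'$ of monomials,

$$\langle\xi,\Phi\xi'\rangle=\langle D\xi,\xi'\rangle+\langle\xi,D\xi'\rangle. \tag{7}$$

If $\xi'$ represents the zero vector, taking $\xi=D\xi'$ gives $D\xi'=0$. Thus $D$ is a well-defined operator on $\mathcal D$. It commutes with matrices, $D\Psi_0=0$, and $[D,\Phi_k(s)]=f^\Lambda_{jk}(t-s)$.

Taking $\xi'=\Phi\xi$ in (7) gives $\|\Phi\xi\|^2=2\operatorname{Re}\langle D\xi,\Phi\xi\rangle+f^\Lambda_{jj}(0)\|\xi\|^2$. Hence

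$$\|\Phi\xi\|\le2\|D\xi\|+\sqrt F\,\|\xi\|. \tag{8}$$

*Approximation of $\Psi_t$ in $\mathcal D$.* Define

$$\psi_0(s)=\Psi_0,\qquad \psi_{p+1}(s)=-i\int_0^sH(r)\psi_p(r)\,dr,\qquad \chi_p=\psi_0+\dots+\psi_p.$$

There are finitely many boson modes, so each $\chi_p$ is a $C^1$ curve in a finite-dimensional subspace of $\mathcal D$.

By Wick's rule, a monomial of degree $p$ with $\|v\|=1$ has squared norm at most $(2p-1)!!\,F^p\le(2F)^pp!$. The operator $D$ turns it into $p$ monomials with coefficients bounded by $F$. The integration simplex of $\psi_p(s)$ has volume $s^p/p!$. Therefore

$$\|\psi_p(s)\|+\|H(s)\psi_p(s)\|+\|DH(s)\psi_p(s)\|\le M^{p+1}/\sqrt{p!}\qquad(0\le s\le t), \tag{9}$$

where $M$ depends on $\lambda$ and $t$, but not on $p$ or $\Lambda$.

Let $X$ be $1$ or $D$, and let $0\le u\le t$. Differentiating $U(u,s)X\chi_p(s)$ in $s$, with $\dot\chi_p=-iH(\chi_p-\psi_p)$, gives

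$$X\chi_p(u)-U(u,0)X\Psi_0=i\int_0^uU(u,s)\Big([H(s),X]\chi_p(s)+XH(s)\psi_p(s)\Big)ds.$$

For $X=1$, (9) shows that $\chi_p(u)\to\Psi_u$ uniformly on $[0,t]$. For $X=D$ we have $[H(s),D]=-\lambda\sum_kf^\Lambda_{jk}(t-s)V_k(s)$, so $D\chi_p(t)\to\eta_j(t)$.

By (8), the sequence $\Phi\chi_p(t)$ is Cauchy. Its limit is $\Phi\Psi_t$, because $\Phi$ is symmetric. Letting $p\to\infty$ in (7) and (8), with $\xi=\chi_p(t)$ and $\xi'=A\chi_p(t)$, proves (5) and (6).

*The limit $L\to\infty$.* By (9), the series $\operatorname{tr}(A\sigma_t)=\sum_{p,p'}\langle\psi_p(t),A\psi_{p'}(t)\rangle$ converges uniformly in $\Lambda$. By Wick's rule, each term is an integral over a bounded set of a polynomial in values of the $f_b^\Lambda$, with bounded coefficients independent of $\Lambda$. Each term therefore converges, by (T) and bounded convergence. ∎

## 5. The weak coupling limit in the box

Assume (I). Let $\mathcal L_n$ be (3) with $K^\natural$ replaced by $P_nK^\natural P_n$. It maps matrices to matrices. The function $h(u)=\sum_{j,k\in J}|f_{jk}(u)|$ is integrable on $[0,\infty)$. By dominated convergence,

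$$\varepsilon=\varepsilon_n(\lambda):=\lambda+|\lambda^{\alpha-2}-\theta|+\int_0^\infty h(u)\min(1,\lambda u)\,du\ \longrightarrow\ 0\qquad(\lambda\to0).$$

Below, $C$ denotes constants that may depend on $n$ and $T$, but not on $\lambda$, $\Lambda$, $\rho$ or time.

**Lemma 3.** *Let $0<\lambda\le1$. For all sufficiently large $L$,*

$$\|\sigma_t-e^{\lambda^2t\mathcal L_n}\rho\|_1\le C\varepsilon\qquad(0\le t\le T/\lambda^2).$$

*Proof.* By (T) and bounded convergence, for large $L$ we have

$$\sum_{j,k}\int_0^{T/\lambda^2}|f^\Lambda_{jk}(u)-f_{jk}(u)|\,du\le\lambda. \tag{10}$$

Throughout, $0\le s\le t\le T/\lambda^2$.

*Step 1: matrices almost commute with the evolution.* By (4), (10) and unitarity, $\|\eta_j(t)\|\le C\lambda$. By (6), $\|\Phi_j(t)\Psi_t\|\le C$. So for a matrix $A$, the derivative

$$\partial_s\big(U(t,s)A\Psi_s\big)=iU(t,s)[H(s),A]\Psi_s$$

has norm at most $C\lambda\|A\|$. Together with the trivial bound $2\|A\|$, this gives

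$$\|U(t,s)A\Psi_s-A\Psi_t\|\le C\|A\|\min\big(1,\lambda(t-s)\big). \tag{11}$$

*Step 2: $\eta_j(t)$ is almost a matrix times $\Psi_t$.* Define the matrices

$$Y_j(t)=\sum_k\int_0^\infty f_{jk}(u)V_k(t-u)\,du.$$

In (4), replace $f^\Lambda_{jk}$ by $f_{jk}$, using (10). Then replace $U(t,s)V_k(s)\Psi_s$ by $V_k(s)\Psi_t$, using (11). Finally, extend the integral to $s=-\infty$. The result is

$$\|\eta_j(t)+i\lambda Y_j(t)\Psi_t\|\le C\lambda\,\delta(t),\qquad \delta(t):=\varepsilon+\int_t^\infty h(u)\,du. \tag{12}$$

*Step 3: a closed equation for $\sigma_t$.* For a matrix $A$, put $A_j=[V_j(t),A]$. The Schrödinger equation and (5) give

$$\frac d{dt}\operatorname{tr}(A\sigma_t)=i\lambda^\alpha\operatorname{tr}\big([K_n(t),A]\sigma_t\big)+i\lambda\sum_j\Big(\langle\eta_j(t),A_j\Psi_t\rangle+\langle\Psi_t,A_j\eta_j(t)\rangle\Big).$$

By (12), the second term equals $\lambda^2\sum_j\operatorname{tr}\big((A_jY_j(t)-Y_j(t)^*A_j)\sigma_t\big)$, up to an error $C\lambda^2\delta(t)\|A\|$. Since $A$ is arbitrary and $|\lambda^\alpha-\theta\lambda^2|\le\lambda^2\varepsilon$,

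$$\|\dot\sigma_t-\lambda^2\mathcal R(t)\sigma_t\|_1\le C\lambda^2\delta(t), \tag{13}$$

where

$$\mathcal R(t)\sigma=-i\theta[K_n(t),\sigma]+\sum_j\Big([Y_j(t)\sigma,V_j(t)]+[V_j(t),\sigma Y_j(t)^*]\Big).$$

In particular $\|\dot\sigma_t\|_1\le C\lambda^2$. The accumulated error is small, because

$$\lambda^2\int_0^{T/\lambda^2}\delta(t)\,dt=T\varepsilon+\int_0^\infty h(u)\min(T,\lambda^2u)\,du\le C\varepsilon. \tag{14}$$

*Step 4: the time average of $\mathcal R(t)$ is $\mathcal L_n$.* For $j=(b,y)$,

$$V_j(t)=\sum_\omega e^{-i\omega t}V_{b,y,\omega}^*,\qquad Y_j(t)=\sum_{x\in Q_n}\sum_\omega e^{i\omega t}\,\Gamma_b(y-x,\omega)V_{b,x,\omega}.$$

So $\mathcal R(t)=\sum_\mu e^{i\mu t}\mathcal R_\mu$ is a finite sum that does not depend on $\lambda$ or $\Lambda$. For Hermitian $\sigma$,

$$\mathcal R_0\sigma=-i\theta[P_nK^\natural P_n,\sigma]+\sum_{b,\omega}\sum_{x,y\in Q_n}\Big(\Gamma_b(y-x,\omega)\big(V_{b,x,\omega}\sigma V_{b,y,\omega}^*-V_{b,y,\omega}^*V_{b,x,\omega}\sigma\big)+\text{h.c.}\Big).$$

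Now $V_{b,y,\omega}^*V_{b,x,\omega}=0$ unless $x=y$, and $\Gamma_b(0,\omega)=\frac12c_b(0,\omega)+i\operatorname{Im}\Gamma_b(0,\omega)$. With (2), this gives $\mathcal R_0\sigma=\mathcal L_n\sigma$.

*Step 5: conclusion.* For $\mu\ne0$, integration by parts gives

$$\Big\|\int_0^te^{i\mu s}\sigma_s\,ds\Big\|_1\le\frac{2+C\lambda^2t}{|\mu|}\le C.$$

Hence the terms with $\mu\neq0$ contribute at most $C\lambda^2$ when we integrate (13). With (14) we obtain

$$\Big\|\sigma_t-\rho-\lambda^2\int_0^t\mathcal L_n\sigma_s\,ds\Big\|_1\le C\varepsilon.$$

The function $e^{\lambda^2t\mathcal L_n}\rho$ satisfies this integral equation with no error. Since $\lambda^2t\le T$, Gronwall's inequality finishes the proof. ∎

## 6. Proof of the theorem

**(a)** Let $\rho$ be a density matrix supported in some $Q_m$. For each $n\ge m$, $Z_t^{\Lambda,n}\rho$ converges as $L\to\infty$, by Lemma 2. Taking $n$ large in Lemma 1 shows that $Z_t^\Lambda\rho$ is Cauchy.

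Finitely supported density matrices are dense among all density matrices. With $P_\Lambda$ the projection onto the sites of $\Lambda$, the maps $\rho\mapsto Z_t^\Lambda(P_\Lambda\rho P_\Lambda)$ are completely positive contractions. They therefore converge strongly to a completely positive contraction $Z_t$, which preserves the trace. Contractivity also gives $Z_t^\Lambda\rho^\Lambda\to Z_t\rho$.

**(b)** We first check, as in [4], that $\mathcal L$ is bounded. For finitely supported $z:\mathbb Z^d\to\mathbb C$, condition (I) gives

$$\sum_{x,y}\bar z_xz_y\,c_b(x-y,\omega)=\lim_{u\to\infty}\frac1u\int_0^u\!\!\int_0^u\sum_{x,y}\bar z_xz_y\,e^{-i\omega(t-s)}f_b(x-y,t-s)\,ds\,dt.$$

The double integral is the limit as $L\to\infty$ of $\big\|\int_0^u\sum_yz_ye^{i\omega s}\Phi_{(b,y)}(s)\Omega\,ds\big\|^2$, so it is nonnegative.

Herglotz's theorem says that a positive definite function on $\mathbb Z^d$ is the Fourier transform of a finite positive measure on $\mathbb T^d$. Thus $c_b(x,\omega)=\int e^{-iq\cdot x}\,\gamma_{b,\omega}(dq)$ for such a measure $\gamma_{b,\omega}$. With $\hat x$ the position operator, the sum over $x,y$ in (3) equals

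$$\int e^{iq\cdot\hat x}\,W_{b,\omega}\,\rho\,W_{b,\omega}^*\,e^{-iq\cdot\hat x}\,\gamma_{b,\omega}(dq).$$

So $\mathcal L$ and all the $\mathcal L_n$ have norm at most some $\ell<\infty$ on the trace class.

Now let $\rho$ be supported in $Q_m$, and let $n\ge m$. Only the hopping term of $\mathcal L$ enlarges supports, so $\mathcal L^p\rho=\mathcal L_n^p\rho$ for $p\le n-m$. Therefore

$$\|e^{\tau\mathcal L}\rho-e^{\tau\mathcal L_n}\rho\|_1\le2E_{n-m}(\ell\tau).$$

Combine this with Lemmas 1 and 3, and let $L\to\infty$. For $\lambda\le1$ we have $\lambda^{\alpha-2}\le1$, so

$$\sup_{0\le\tau\le T}\|Z_{\tau/\lambda^2}\rho-e^{\tau\mathcal L}\rho\|_1\le4E_{n-m}(\kappa T)+2E_{n-m}(\ell T)+C_{n,T}\,\varepsilon_n(\lambda). \tag{15}$$

Let $\lambda\to0$, and then $n\to\infty$. This proves the limit for finitely supported $\rho$. It extends to all $\rho$ by density, since $\|Z_t\|\le1$ and $\|e^{\tau\mathcal L}\|\le e^{\ell T}$.

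Finally, $e^{\tau\mathcal L}$ is a strong limit of completely positive, trace-preserving maps, so it has both properties. It is norm continuous in $\tau$ because $\mathcal L$ is bounded. ∎

## 7. Dimension one

Hypothesis (DS) fails for most natural models with $d=1$ [4, Remark 1 and Appendix A]. The following instance of the example given there shows that (I) is strictly weaker.

Take one thermal bath at inverse temperature $\beta$. Let $g\not\equiv0$ be smooth, real and even, with compact support in $0<|q|<\pi$, and let $\nu(q)=|q|$ on that support. Then (1) becomes

$$f(x,t)=w(t+x)+w(t-x),\qquad w(t)=\int\frac{dq}{2\pi}\,\frac{|g(q)|^2}{|e^{\beta q}-1|}\,e^{iqt}.$$

The function $w$ is a Schwartz function. So (I) holds and our theorem applies.

On the other hand, $w(0)>0$. There is thus a $\delta_0\in(0,1)$ such that $|f(x,t)|\ge w(0)/2$ for all large integers $x$ and all $t\in[x,x+\delta_0]$. The integral in (DS) is then at least a positive constant times $n$, so (DS) fails.
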